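\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}

\title[An a priori energy bound for anharmonic crystals]
{An a priori energy bound for infinite classical anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider anharmonic oscillators on $\bb Z^d$ with polynomial pinning and
polynomial nearest neighbor interaction. We give a short proof of the theorem of
Butt\`a and Marchioro on the existence and uniqueness of the dynamics and on the
growth in time of the local energy. The proof rests on an a priori bound, obtained
by averaging the energy balance over concentric cubes and by induction from large
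cubes down to smaller ones. It also gives a sharper growth estimate, under a weaker
condition on the degrees of the potentials.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

This paper concerns Newton's equations for an infinite crystal. Each site
$i\in\bb Z^d$ carries an oscillator of unit mass, with position $q_i\in\bb R^\nu$
and momentum $p_i\in\bb R^\nu$, and the formal Hamiltonian is
\[
H(q,p)=\sum_{i}\Big\{\frac{|p_i|^2}{2}+U(q_i)\Big\}
+\sum_{\{i,j\}:\,|i-j|=1}V(q_i-q_j)\;.
\]
Here $U(\xi)$ and $V(\xi)$ are nonnegative even polynomials in $|\xi|$, of degrees
$2\sigma_1$ and $2\sigma_2$ respectively.

For the states of interest in statistical mechanics the total energy is infinite,
and its conservation says nothing. Large amounts of energy might reach a given site
from far away in a short time. Indeed, uniqueness fails if the solutions may grow
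arbitrarily fast at infinity, see the example in \cite[Section 1]{BM}. One therefore
looks for a large set of states which the motion leaves invariant, together with a
quantitative control of the local energy.

Solutions were constructed by Lanford, Lebowitz, and Lieb \cite{LLL} and by
Marchioro, Pellegrinotti, and Pulvirenti \cite{MPP}. When
$\sigma_1\ge 2\sigma_2-1$, the energy current is bounded by a multiple of the local
energy, and a Gronwall argument is available. In this regime, the invariance of the
states with logarithmic energy fluctuations was obtained in \cite{BCDM}; see also
\cite{PR} for a recent treatment of systems with dominant pinning. When
$\sigma_1<2\sigma_2-1$, the bound on the current is superlinear. Butt\`a and
Marchioro \cite{BM} reached this case by doing without an a priori estimate. They
introduce finite systems around every site, find the rate at which these converge,
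show that the limit does not depend on the site, and then transfer the rate from the
positions to the momenta and to the energy. We know of no other proof of their
theorem.

We show that an elementary a priori estimate does hold, in the whole range of
parameters of \cite{BM} and somewhat beyond. It contains the growth bound, and it
reduces existence to the Arzel\`a--Ascoli theorem. No rate of convergence is needed.

The ingredients have precedents. Energies localized by a slowly varying cutoff go
back, for infinite particle systems, to Dobrushin and Fritz \cite{DF,FD}. A cutoff at
a large scale is used to beat a superlinear flux by Dodson, Soffer, and Spencer
\cite[Section 3]{DSS} for a regularized Schr\"odinger equation, and by Bradshaw,
Kukavica, and Tsai \cite{BKT} for the Navier--Stokes equations. Controlling at once
all the balls with a given center and large radius is familiar from the work of
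B\'enilan, Crandall, and Pierre \cite{BCP} on the porous medium equation. The
compactness argument and the iteration for uniqueness follow \cite{LLL}. What we add
is the observation that these ideas, in the form of a short induction, give the
missing estimate for the crystal. No result of the above papers is used in the proof.

\section{Notation and statement of the result}
\label{sec:2}

Let $\mc X$ be the space of all sequences $x=\{(q_i,p_i)\}_{i\in\bb Z^d}$, with the
product topology, and let $|i|=|i_1|+\dots+|i_d|$. A \emph{bond} is an unordered pair
$b=\{i,j\}$ with $|i-j|=1$. The equations of motion, understood coordinate by
coordinate, are
\begin{equation}
\label{eq}
\dot q_i=p_i\;,\qquad
\dot p_i=F_i(x):=-\nabla U(q_i)-\sum_{j:\,|j-i|=1}\nabla V(q_i-q_j)\;,
\qquad i\in\bb Z^d\;.
\end{equation}
We assume only that $\sigma:=\max\{\sigma_1,\sigma_2\}\ge1$. In particular, $U$ may
vanish identically.

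The energy of a finite set $A\subset\bb Z^d$ is
\[
W_A(x):=\sum_{i\in A}\Big\{\frac{|p_i|^2}{2}+U(q_i)+1\Big\}
+\sum_{\text{bonds }\{i,j\}\subset A}V(q_i-q_j)\;.
\]
All the terms are nonnegative, so $W_A$ increases with $A$. Let $\Lambda_{\mu,k}$ be
the cube of side $2k+1$ centered at $\mu\in\bb Z^d$, and let
$\ell_\mu:=\log^{1/d}(\rme+|\mu|)\ge1$. As in \cite{BCDM,BM} we put
\[
Q(x):=\sup_{\mu\in\bb Z^d}\ \sup_{k\in\bb N,\ k>\ell_\mu}
\frac{W_{\Lambda_{\mu,k}}(x)}{(2k+1)^d}\;,
\qquad
\mc X_0:=\{x\in\mc X\colon Q(x)<\infty\}\;.
\]
Note that $Q\ge1$. Counting each bond twice in $W_A$ would change $Q$ by a factor at
most $2$, which affects only the constants below. The set $\mc X_0$ has full measure
for every state obeying a superstability estimate \cite[Appendix]{BCDM}.

Finally, we introduce the exponents
\[
\eta:=\frac{\sigma-1}{\sigma}\;,\qquad
\theta:=\max\Big\{0,\frac{2\sigma_2-1-\sigma}{2\sigma}\Big\}\le\frac\eta2\;.
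\]

\begin{theorem}
\label{t:1}
Suppose that $\theta d<1$, which is the case whenever $\eta d<2$. Then there is a
one-parameter group of maps $\Phi_t\colon\mc X_0\to\mc X_0$ such that, for each
$x\in\mc X_0$, the curve $t\mapsto\Phi_t(x)$ is the only global solution of
\eqref{eq} which starts from $x$ and takes values in $\mc X_0$. Moreover, for some
$C_*=C_*(U,V,d,\nu)$ and all $t\in\bb R$,
\begin{equation}
\label{growth}
Q(\Phi_t(x))\le\Gamma(|t|,Q(x))\;,\qquad
\Gamma(T,N):=C_*N\big[1+(TN^\theta)^{d/(1-\theta d)}\big]\;.
\end{equation}
In particular, if $\eta d\le\gamma<2$ and $t>0$,
\begin{equation}
\label{growthBM}
Q(\Phi_t(x))\le2C_*\,Q(x)\big[1+t^{2d/(2-\gamma)}Q(x)^{\gamma/(2-\gamma)}\big]\;.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{BM}. There the hypothesis is $\eta d<2$, and
\eqref{growthBM} is proved for $\gamma\in(\eta d,2)$, with an extra factor
$1+t^\beta$, $\beta>0$, in the last term and a constant depending on $\gamma$ and
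$\beta$. The class of uniqueness is left implicit in \cite{BM}; we take all the
solutions which lie in the phase space. The bound on the propagation of perturbations
\cite[Theorem 2.2]{BM} is derived there as a corollary, and we do not return to it.

The condition $\theta d<1$ holds in every dimension if $\sigma_1\ge2\sigma_2-1$,
since then $\theta=0$. It also covers cases outside both regimes considered in
\cite{BM}. For example, $d=3$, $\sigma_1=4$, $\sigma_2=3$ give $\eta d=9/4$ and
$\theta d=3/8$.

The idea of the proof is the following. The current through a bond is at most of the
order of its energy to the power $1+\theta$. A cube of side $k$ holds an energy of
order $k^d$. Even if all of it sat on one bond, it would move with a speed at most of
order $k^{\theta d}$, and crossing the cube would take a time of order
$k^{1-\theta d}$. Thus, over a given time, large cubes should keep their energy up to
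a constant factor.

Throughout, $C,C_0,C_1$ are positive constants depending only on $U,V,d,\nu$, and $C$
need not be the same at each occurrence.

\section{Proof of Theorem \ref{t:1}}
\label{sec:3}

We use two properties of the potentials. If $P$ is either $U$ or $V$ and $2m$ is its
degree, then $(1+|\xi|)^{2m}\le C(1+P(\xi))$. Since the Hessian of $P$ has degree at
most $2m$, it follows that
\begin{equation}
\label{lip}
|\nabla P(\xi)-\nabla P(\xi')|\le C\big(1+P(\xi)+P(\xi')\big)|\xi-\xi'|\;.
\end{equation}
It also follows that $(1+|q_i-q_j|)^{2\sigma}\le CW_b$ for any bond $b=\{i,j\}$: use
$V$ if $\sigma=\sigma_2$, and $U$ if $\sigma=\sigma_1$. As
$|\nabla V(\xi)|\le C(1+|\xi|)^{2\sigma_2-1}$ and $2\sigma_2-1\le\sigma(1+2\theta)$,
we get
\begin{equation}
\label{flux}
|p_i|\,|\nabla V(q_i-q_j)|\le C\,W_b^{1/2}\,W_b^{1/2+\theta}=C\,W_b^{1+\theta}\;.
\end{equation}

\subsection*{The a priori bound}
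Fix $x\in\mc X_0$ and a finite set $\Lambda\subset\bb Z^d$. Let $x^\Lambda(t)$ be the
motion, starting from $x$, of the oscillators in $\Lambda$ alone, that is, the
solution of \eqref{eq} with $i$ and $j$ restricted to $\Lambda$. It conserves
$W_\Lambda$. Hence its momenta are bounded, and it exists for all times. We claim
that, for a suitable $C_*$,
\begin{equation}
\label{apriori}
W_{\Lambda\cap\Lambda_{\mu,k}}(x^\Lambda(t))\le\Gamma(T,Q(x))\,(2k+1)^d
\qquad\forall\,\mu\in\bb Z^d,\ k>\ell_\mu,\ |t|\le T\;.
\end{equation}

Fix $\mu$ and $T$, write $Q=Q(x)$, and set
\[
E_k(t):=W_{\Lambda\cap\Lambda_{\mu,k}}(x^\Lambda(t))\;,\qquad
M_k:=\max_{|t|\le T}E_k(t)\;.
\]
When $E_h$ is differentiated, the contributions of $U$ and of the internal bonds
cancel, and what remains is
\[
\dot E_h=-\sum p_i\cdot\nabla V(q_i-q_j)\;,
\]
summed over the bonds $\{i,j\}\subset\Lambda$ with $i\in\Lambda_{\mu,h}$ and
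$j\notin\Lambda_{\mu,h}$. A given bond appears for at most one value of $h$, and if
$h<2k$ it lies in $A:=\Lambda\cap\Lambda_{\mu,2k}$. For bonds $b\subset A$ we have
$W_b\le W_A$, and $\sum_{b\subset A}W_b\le2d\,W_A$ because each site belongs to $2d$
bonds. Hence, by \eqref{flux},
\[
\sum_{h=k}^{2k-1}|\dot E_h|\le C\sum_{b\subset A}W_b^{1+\theta}
\le C_0\,E_{2k}^{1+\theta}\;.
\]
Now $E_h$ increases with $h$, so that $E_k\le\frac1k\sum_{h=k}^{2k-1}E_h\le E_{2k}$.
Integrating the derivative of the middle term, and using
$E_{2k}(0)\le Q(4k+1)^d$, we obtain
\begin{equation}
\label{rec}
M_k\le Q(5k)^d+\frac{C_0T}{k}\,M_{2k}^{1+\theta}\qquad\forall\,k>\ell_\mu\;.
\end{equation}

Let $C_1:=2^{1+\theta+d}\,10^{\theta d}\,C_0$ and
$R:=(C_1TQ^\theta)^{1/(1-\theta d)}$. We show by downward induction that
\begin{equation}
\label{ind}
M_k\le2Q(5k)^d\qquad\text{for all integers $k>\ell_\mu$ with $k\ge R$}\;.
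\end{equation}
If $k$ is so large that $\Lambda\subset\Lambda_{\mu,k}$, then $E_k$ is conserved and
\eqref{ind} holds by the definition of $Q$. If \eqref{ind} holds for $2k$, where
$k>\ell_\mu$ and $k\ge R$, then \eqref{rec} gives
\[
M_k\le Q(5k)^d+\frac{C_0T}{k}\big[2Q(10k)^d\big]^{1+\theta}
=Q(5k)^d\Big[1+\Big(\frac Rk\Big)^{1-\theta d}\Big]\le2Q(5k)^d\;.
\]
This proves \eqref{ind}. For an arbitrary $k>\ell_\mu$ we enlarge the cube:
\[
M_k\le M_{k+\lceil R\rceil}\le2\cdot5^d\,Q\,(k+1+R)^d
\le C\,Q\,(1+R^d)\,(2k+1)^d\;.
\]
By the definition of $R$, this is \eqref{apriori}.

\subsection*{Existence and growth}
Let $\Lambda$ run through a sequence of finite sets increasing to $\bb Z^d$. By
\eqref{apriori}, each momentum $p_i^\Lambda(t)$ is bounded on $[-T,T]$, uniformly in
$\Lambda\ni i$. The same is then true of each position, and so of each force, which
involves only $2d+1$ positions. By the Arzel\`a--Ascoli theorem and a diagonal
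argument, along a subsequence every coordinate converges, locally uniformly in time.
The limit $x(t)$ satisfies \eqref{eq} in integral form, with $x(0)=x$. Passing to the
limit in \eqref{apriori} for fixed $\mu$ and $k$, and then taking the supremum, we
find
\[
Q(x(t))\le\Gamma(|t|,Q(x))\qquad\forall\,t\in\bb R\;.
\]
We set $\Phi_t(x):=x(t)$, so that \eqref{growth} holds. To deduce \eqref{growthBM},
note that $2\theta d\le\eta d\le\gamma$ and $Q\ge1$, whence
\[
(tQ^\theta)^{d/(1-\theta d)}\le1+(tQ^\theta)^{2d/(2-\gamma)}
\le1+t^{2d/(2-\gamma)}Q^{\gamma/(2-\gamma)}\;.
\]

\subsection*{Uniqueness and group property}
Call a solution \emph{regular} if $Q$ is locally bounded in time along it. We show
that two regular solutions $x(t),x'(t)$ on an interval coincide if they agree at one
time. By translating and reversing time, we may suppose that $x(0)=x'(0)$ and that
$Q\le N$ along both solutions on $[0,T]$.

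A bond $b\ni i$ lies in the cube $\Lambda_{i,\lfloor\ell_i\rfloor+1}$, whose side is
at most $5\ell_i$. Thus $W_b\le5^dN\log(\rme+|i|)$ along both solutions. In view of
\eqref{lip}, with $L_n:=CN\log(\rme+n)$ we have, for $i\in\Lambda_{0,n}$,
\[
|p_i-p_i'|\le L_n\;,\qquad
|F_i(x)-F_i(x')|\le L_n\max_{|j-i|\le1}|q_j-q_j'|\;.
\]
Therefore $u_k(t):=\max_{i\in\Lambda_{0,k}}|q_i(t)-q_i'(t)|$ satisfies, on $[0,T]$,
\[
u_n(t)\le L_nT\;,\qquad
u_k(t)\le L_n\int_0^t(t-s)\,u_{k+1}(s)\,\rmd s\quad(k<n)\;.
\]
Iterating, $u_k(t)\le L_nT\,(L_nT^2)^{n-k}/(2n-2k)!$, which tends to $0$ as
$n\to\infty$. So the positions agree, and hence the momenta.

In particular, the regular solutions $t\mapsto\Phi_{t+s}(x)$ and
$t\mapsto\Phi_t(\Phi_s(x))$ coincide, which is the group property. Also, the limit
constructed above depends neither on the subsequence nor on the sets $\Lambda$, so
$\Phi_t$ is the flow of \cite{BM}.

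The theorem is now proved with uniqueness in the customary class of regular
solutions. A standard category argument shows that every solution
$y\colon\bb R\to\mc X_0$ is in this class. Let $B$ be the closed set of times near
which $Q(y(\cdot))$ is unbounded, and suppose $B\ne\emptyset$. The function
$Q(y(\cdot))$ is finite and, as a supremum of continuous functions, lower
semicontinuous. By Baire's theorem in $B$, there are a bounded open interval $I$
meeting $B$ and a number $N$ such that $Q(y(\cdot))\le N$ on $I\cap B$. Given
$t\in I\setminus B$, choose $a\in I\cap B$ with no point of $B$ strictly between $t$
and $a$. By uniqueness of regular solutions, $y(s)=\Phi_{s-t}(y(t))$ for $s$ strictly
between $t$ and $a$, and by continuity also for $s=a$. Hence
$y(t)=\Phi_{t-a}(y(a))$, and $Q(y(t))\le\Gamma(|I|,N)$ by \eqref{growth}. So
$Q(y(\cdot))$ is bounded on $I$, contradicting $I\cap B\ne\emptyset$. \qed

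\begin{thebibliography}{99}

\small

\bibitem{BCP} Ph. B\'enilan, M.G. Crandall and M. Pierre, Solutions of the porous
medium equation in $\bb R^N$ under optimal conditions on initial values,
{\em Indiana Univ. Math. J. \bf 33}:51--87 (1984).

\bibitem{BKT} Z. Bradshaw, I. Kukavica and T.-P. Tsai, Existence of global weak
solutions to the Navier--Stokes equations in weighted spaces,
{\em Indiana Univ. Math. J. \bf 71} (2022), arXiv:1910.06929.

\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza and C. Marchioro, On the
propagation of a perturbation in an anharmonic system,
{\em J. Stat. Phys. \bf 127}:313--325 (2007).

\bibitem{BM} P. Butt\`a and C. Marchioro, Dynamics of infinite classical anharmonic
crystals, arXiv:1602.01294 (2016).

\bibitem{DF} R.L. Dobrushin and J. Fritz, Non-equilibrium dynamics of one-dimensional
infinite particle systems with a hard-core interaction,
{\em Comm. Math. Phys. \bf 55}:275--292 (1977).

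\bibitem{DSS} B. Dodson, A. Soffer and T. Spencer, The nonlinear Schr\"odinger
equation on $\bb Z$ and $\bb R$ with bounded initial data: examples and conjectures,
arXiv:2003.08849 (2020).

\bibitem{FD} J. Fritz and R.L. Dobrushin, Non-equilibrium dynamics of two-dimensional
infinite particle systems with a singular interaction,
{\em Comm. Math. Phys. \bf 57}:67--81 (1977).

\bibitem{LLL} O.E. Lanford, J.L. Lebowitz and E.H. Lieb, Time evolution of infinite
anharmonic systems, {\em J. Stat. Phys. \bf 16}:453--461 (1977).

\bibitem{MPP} C. Marchioro, A. Pellegrinotti and M. Pulvirenti, On the dynamics of
infinite anharmonic systems, {\em J. Math. Phys. \bf 22}:1740--1745 (1981).

\bibitem{PR} G. Pozzoli and R. Raqu\'epas, On the conservation of specific energy and
entropy in infinite anharmonic systems, arXiv:2603.17338 (2026).

\end{thebibliography}
\end{document}
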